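\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{\bf\Large The chromatic number of a union of few nearly disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(e,q,k)$ be the largest chromatic number of a $k$-uniform hypergraph formed by $e$ cliques of size $q$ with no common edges. Mubayi and Verstraete found its order of magnitude for $(50q)^k<e<2^q$. For fixed $k\ge3$ we show that $f(e,q,k)$ has order $q+q(e/(q\log q))^{1/(k-1)}$ for all $e\le q^{\kappa_k}$, where $\kappa_3=5/3$ and $\kappa_k>\sqrt k/2$. We also extend their formula to all $e\ge q^k$, show that this threshold is sharp, and determine $f(e,q,k)$ within a factor $O(q^{1/k})$ in the range that remains.

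When the cliques pairwise share at most one vertex, we find the order of magnitude for $e\ge q^{2+2/(k-2)+\varepsilon}$. It is smaller than Mubayi and Verstraete conjectured by a factor $(\log e)^{1/(k-1)}$.
\end{abstract}

\section{Introduction}

Let $1\le\ell<k\le q$. Take a family of $q$-sets, called cliques, no two of which have more than $\ell$ common vertices. The $k$-subsets of the cliques form a $k$-uniform hypergraph (a $k$-graph), called an $\ell$-$(q,k)$-system. Partial designs and the collinear triples of a finite plane give the standard examples. Mubayi and Verstraete~\cite{MV} asked how many colors may be needed to color the vertices of such a system with no monochromatic edge.

\begin{definition}
Let $f_\ell(e,q,k)$ be the largest chromatic number of an $\ell$-$(q,k)$-system with $e$ cliques, and let $f(e,q,k)=f_{k-1}(e,q,k)$.
\end{definition}

For graphs, $f(q,q,2)=q$ is the Erd\H os--Faber--Lov\'asz conjecture, proved for large $q$ in~\cite{KKKMO}. We fix $k\ge3$. A $k$-graph with $N\ge1$ edges has chromatic number $O(N^{1/k})$, so
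\begin{equation}\label{eq:trivial}
f(e,q,k)=O(e^{1/k}q).
\end{equation}
The main theorem of~\cite{MV} says that (\ref{eq:trivial}) is tight when $q$ is large and $(50q)^k<e<2^q$. For smaller $e$ much less was known. Mubayi and Verstraete posed the problem of finding the order of $f(e,q,3)$ for $q<e<q^3$, where the available bounds were $\Omega(q+e^{2/3})$ and $O(e^{1/3}q)$. These differ by as much as $q^{1/2}$, and we know of no later improvement.

Our main result gives the order of $f(e,q,k)$ in a polynomial range below $q^k$. With $a,b$ ranging over positive integers, put
$$\kappa_k=1+\max\Big\{1-\frac1k,\ \max_{ab\le k-1}\frac{ab}{a+b+1}\Big\}.$$
Thus $\kappa_3=5/3$, $\kappa_4=7/4$, and $\kappa_k\ge2$ for $k\ge7$. In general $\sqrt k/2<\kappa_k\le k-1$, the first inequality coming from $a=b=\lfloor\sqrt{k-1}\rfloor$.

\begin{theorem}\label{thm:main}
Fix $k\ge3$. For all $q\ge k$ and $e\ge1$,
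$$f(e,q,k)=\begin{cases}
\Theta\Big(q+q\big(\frac{e}{q\log q}\big)^{\frac1{k-1}}\Big)&\text{if }e\le q^{\kappa_k},\\[4pt]
\Theta(e^{1/k}q)&\text{if }e\ge q^k.
\end{cases}$$
\end{theorem}

In particular $f(e,q,3)=\Theta(q+\sqrt{eq/\log q})$ for $e\le q^{5/3}$, which solves the problem of~\cite{MV} in that range. Also, $O(q)$ colors suffice for all systems precisely when $e=O(q\log q)$. For graphs the corresponding condition is $e=O(q)$.

The second case of Theorem~\ref{thm:main} is a short extension of the argument in~\cite{MV}. The first case needs a different construction. The cliques in~\cite{MV} come from the graphs of all polynomials of degree less than $k$. One cannot simply keep fewer of them, since every omitted graph becomes a large independent set. Instead we put a complete polynomial system at each point of a plane and join the pieces at random into larger cliques. The matching upper bound holds all the way to $q^k$.

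\begin{theorem}\label{thm:upper}
Fix $k\ge3$. For $q\ge k$ and $1\le e\le q^k$,
$$f(e,q,k)=O\Big(q+q\Big(\frac{e}{q\log(2q^k/e)}\Big)^{\frac1{k-1}}\Big).$$
\end{theorem}

Hence $f(e,q,k)=o(e^{1/k}q)$ whenever $e\to\infty$ and $e=o(q^k)$, so $q^k$ is the threshold for (\ref{eq:trivial}) to be tight. We do not determine the order of $f(e,q,k)$ between $q^{\kappa_k}$ and $q^k$. There we prove the following.

\begin{proposition}\label{prop:middle}
Fix $k\ge3$. For $q\ge k$ and $q^{\kappa_k}\le e\le q^k$,
$$f(e,q,k)=\Omega\bigg(e^{2/k}+q\Big(\frac{e^{1-1/\kappa_k}}{\log q}\Big)^{\frac1{k-1}}+\frac{q\,(e/q)^{1/k}}{(\log q)^{1/(k-1)}}\bigg).$$
\end{proposition}

Using the third term for $e\le q^{k-1}$ and the first for larger $e$, we see that $f(e,q,k)$ is now known within a factor $O(q^{(k-2)/(k(k-1))})$ for every $e$. For $k=3$, using the second term up to $e=q^{15/7}$ reduces this factor to $O(q^{1/7})$.

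\begin{problem}
Is $f(e,q,3)=\Theta(\sqrt{eq/\log q})$ for $q^{5/3}\le e\le q^2$?
\end{problem}

For $\ell=1$, Mubayi and Verstraete proved $f_1(e,q,k)=O(e^{1/(2k-2)}q)$, and gave the lower bound $e^{1/(2k-2)}q^{1-2/(k-1)+o(1)}$ for $e>q^{2k+2}$. They conjectured that their upper bound is the correct order once $e$ exceeds a suitable power of $q$. We show that the exponents in the conjecture are right, but that it fails by a logarithmic factor.

\begin{theorem}\label{thm:linear}
Fix $k\ge3$ and $\varepsilon>0$. For $q\ge k$ and $e\ge q^{2+\frac2{k-2}+\varepsilon}$,
$$f_1(e,q,k)=\Theta\Big(q\Big(\frac{\sqrt e}{\log e}\Big)^{\frac1{k-1}}\Big).$$
\end{theorem}

Logarithms are natural, and implied constants depend only on $k$ (and on $\varepsilon$ in Theorem~\ref{thm:linear}). We use Chernoff bounds and Bertrand's postulate freely. An \emph{$(e,q)$-family} consists of at most $e$ sets, called \emph{blocks}, each of size at most $q$, any two of which share at most $k-1$ vertices. A set is \emph{independent} if it has at most $k-1$ vertices in each block. The \emph{degree} of a vertex in a family is the number of blocks containing it. We may pad blocks with private vertices and add disjoint blocks, so $f(e,q,k)$ is the largest chromatic number of an $(e,q)$-family. In particular it is nondecreasing in $e$ and $q$. The same remarks apply to $f_1$ and \emph{linear} families, in which two blocks share at most one vertex.

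\section{Random products of polynomial systems}\label{sec:product}

We identify a polynomial over $\F_p$ with its graph in $\F_p^2$. For a prime $p\ge k$, let $\mathcal P_p$ be the $(p^k+p,p)$-family consisting of the polynomials of degree less than $k$ and the vertical lines. This is the system used in~\cite{MV}. By interpolation an independent set meets at most $k-1$ vertical lines, so $\alpha(\mathcal P_p)\le(k-1)^2$.

Our constructions are randomized duals of the classical recursive constructions of designs (see Wilson~\cite{W}). Random copies of a small system have previously been placed on the lines of a plane~\cite{PR} and on graphs of polynomials (see~\cite{L}). Here the small systems sit at the points.

We need the following facts from Joag-Dev and Proschan~\cite{JP}.

\begin{lemma}[\cite{JP}]\label{lem:NA}
The coordinates of a multinomial vector are negatively associated, as are those of a uniformly random permutation of a list of reals. Negative association is preserved by taking unions of independent families and by taking sums over disjoint index sets. If $X_1,\dots,X_n$ are negatively associated, then $\PP(X_i<k\text{ for all }i)\le\prod_i\PP(X_i<k)$.
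\end{lemma}

\begin{lemma}\label{lem:product}
There is $C=C(k)$ with the following property. Let $r,m$ be primes, let $s=rm$, and suppose that either
\begin{itemize}
\item[\rm(i)] $d=m^{k-1}$ and $r\ge d$, or
\item[\rm(ii)] $d=m^b$ and $r^a\ge2m^{b+1}$, where $a,b$ are positive integers with $ab<k\le a(b+1)$.
\end{itemize}
If $d\ge C\log s$, then there is a $(4ds,s)$-family on $s^2$ vertices with independence number $O(s(\log s/d)^{1/(k-1)})$.
\end{lemma}

\begin{proof}
Choose $C_1$ large in terms of $k$, and then $C$ large in terms of $C_1$. The implied constants in the probability estimates below depend on neither.

The vertex set is $\F_r^2\times\F_m^2$. The \emph{fiber} over $v\in\F_r^2$ is $\{v\}\times\F_m^2$. A \emph{column} is the product of a vertical line of $\F_r^2$ and a vertical line of $\F_m^2$. The $s$ columns have size $s$ and partition the vertex set, and we take them all as blocks. Every other block will have at most one vertex in each column.

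\medskip\noindent{\bf Construction (i).}
There are $d$ polynomials $g$ over $\F_m$ with $\deg g<k$ and $g(0)=0$. Assign them distinct slopes in $\F_r$. For every line $u$ of $\F_r^2$ with the slope assigned to $g$, and every $c\in\F_m$, add the block
$$B_{u,c}=\{(v,x,g(x)+c+\phi(u,v)):v\in u,\ x\in\F_m\},$$
where the $\phi(u,v)$ are independent and uniform in $\F_m$. This gives $ds$ blocks. Two of them with the same slope are disjoint. Two with different slopes meet only in one fiber, and there in at most $k-1$ vertices.

The blocks induce a copy of $\mathcal P_m$ on every fiber, so an independent set has at most $(k-1)^2$ vertices in each fiber. Put $L=\lceil C_1(\log s)^{1/(k-1)}\rceil$ and $t=2Lr$, and note that $k\le L\le m$. As $r=s/d^{1/(k-1)}$, it suffices to show that with positive probability no $t$ vertices from distinct fibers form an independent set.

Fix such a set $T$. For each of the $d$ slopes we can find $r$ disjoint groups of $L$ vertices of $T$, each lying over one line of that slope, because fewer than $L$ vertices need be left over on each of the $r$ lines. A vertex over $v\in u$ lies in $B_{u,c}$ for exactly one $c$. This label $c$ is uniform and is determined by $\phi(u,v)$, so all the labels in all $dr$ groups are independent. By Lemma~\ref{lem:NA}, the probability that no label occurs $k$ times in a given group is at most
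$$\Big(1-\binom Lk m^{-k}(1-1/m)^{L}\Big)^m\le\exp(-\Omega(L^k/d)).$$
Thus $T$ is independent with probability at most $\exp(-\Omega(rL^k))\le s^{-3t}$. There are at most $s^{2t}$ choices for $T$, and this proves case (i).

\medskip\noindent{\bf Construction (ii).}
Put $D=m^{b+1}=dm$. Call the $r^{a+1}$ polynomials of degree at most $a$ over $\F_r$ \emph{outer curves}, and the $D$ polynomials of degree at most $b$ over $\F_m$ \emph{inner curves}. As $C$ is large, $r,m>k$. Select each outer curve independently with probability $\pi=2D/r^a$. Let $\mathcal G$ be the event that every $v\in\F_r^2$ lies on between $D$ and $3D$ selected curves. Since $D\ge C\log s$, we have $\PP(\mathcal G)\ge1/2$.

Suppose $\mathcal G$ holds. Independently for each $v$, distribute the $D$ inner curves and the appropriate number of empty sets among the selected curves through $v$, by a uniformly random bijection. Let $A(u,v)$ be the set that $u$ receives. For each selected $u$ add the block
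$$B_u=\bigcup_{v\in u}\{v\}\times A(u,v).$$
This gives at most $3Dr=3ds$ blocks. Two of them meet in at most $a$ fibers, and in at most $b$ vertices of each. As $ab<k$, we have a $(4ds,s)$-family.

Put $t=\lceil C_1s(\log s/d)^{1/(k-1)}\rceil$ and $\mu=t/s$. By the choice of $C$, we may assume $\mu$ is smaller than any given positive constant. Also $\mu m\ge C_1$ and $\mu r\ge C_1$, because $d\le\min(m,r)^{k-1}$. For a vertex set $T$, let $T_v\subset\F_m^2$ be its part in the fiber over $v$. Call $T$ \emph{admissible} if $|T|=t$, if $T$ has at most one vertex in each column, and if each $T_v$ has at most $k-1$ points on each inner curve. Every inner curve is used in every fiber. Hence an independent set of size $(k-1)t$ contains an admissible set.

Fix an admissible $T$. Let $Y_v$, $v\in\F_r^2$, be independent random variables, where $Y_v=0$ with probability $2/3$ and otherwise $Y_v=|T_v\cap A|$ for a uniformly random inner curve $A$. For each outer curve $u$ put $P_u=\PP(\sum_{v\in u}Y_v\ge k)$.

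\medskip\noindent{\bf Claim.} The average of $P_u$ over all outer curves $u$ is $\Omega(\mu^k)$.

\medskip\noindent{\bf Proof of Claim.}
Give $v$ the weight $w_v=|T_v|/m$. The total weight is $\mu r$, and each vertical line of $\F_r^2$ has weight at most $1$. If $1\le j\le\min(b+1,|T_v|)$, then interpolation gives $\E\binom{Y_v}j=\binom{|T_v|}j/(3m^j)$. Since $Y_v\le k-1$, for these $j$ we get
\begin{equation}\label{eq:inner}
\PP(Y_v\ge j)\ge c_0w_v^j,
\end{equation}
where $c_0=c_0(k)\in(0,1)$. Call $v$ \emph{light} if $w_v\le\mu/(8k)$ and \emph{heavy} otherwise. Let $u$ be a uniformly random outer curve. Its values are uniform and $(a+1)$-wise independent.

Suppose first that the light points carry at least half the weight. The total weight of the light points on $u$ is a sum of pairwise independent variables in $[0,\mu/(8k)]$, and has mean at least $\mu/2$. By Chebyshev's inequality it is at least $\mu/4$ with probability at least $1-1/k$. In that case $u$ contains $k$ disjoint sets of light points, each of weight at least $\mu/(8k)$. By (\ref{eq:inner}), each set independently contains a point with $Y_v\ge1$ with probability $\Omega(\mu)$. Hence $P_u=\Omega(\mu^k)$.

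Now suppose that the heavy points carry at least half the weight. A heavy $v$ has $|T_v|\ge\mu m/(8k)\ge b+1$. By (\ref{eq:inner}), we can generate the $Y_v$ from independent uniform variables $U_v\in[0,1]$ so that $U_v\le c_0w_v^j$ implies $Y_v\ge j$ for heavy $v$ and $1\le j\le b+1$. Call $v$ \emph{marked} if it is heavy, lies on $u$, and has $U_v\le c_0w_v$. The number $X$ of marked points is a sum of $r$ indicators, one for each vertical line. These are $(a+1)$-wise independent, each has mean at most $c_0/r$, and $\nu=\E X$ lies in $[c_0\mu/2,c_0\mu]$. As $\mu r$ is large and $\mu$ is small, the Bonferroni inequality gives
$$\PP(X\ge a)\ge\E\binom Xa-a\,\E\binom X{a+1}\ge\frac{(\nu-ac_0/r)^a-\nu^{a+1}}{a!}=\Omega(\mu^a).$$
Since $a\le k\le a(b+1)$, we can write $k=j_1+\dots+j_a$ with $1\le j_h\le b+1$. Condition on $u$ and on the set of marked points, and suppose $X\ge a$. For marked $v$ the $U_v$ are now independent and uniform on $[0,c_0w_v]$. So for $h=1,\dots,a$, independently, the $h$th marked point has $Y_v\ge j_h$ with probability at least $(\mu/(8k))^{j_h-1}$. Altogether the probability is $\Omega(\mu^a\mu^{k-a})$, and the Claim follows.

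\medskip
Condition on a selection satisfying $\mathcal G$. For selected $u$, the variables $|T_v\cap A(u,v)|$ with $v\in u$ are independent and stochastically dominate the $Y_v$. Thus $\PP(|B_u\cap T|\ge k)\ge P_u$. By Lemma~\ref{lem:NA} the variables $|B_u\cap T|$ are negatively associated, so $T$ is independent with probability at most $\prod(1-P_u)$, the product being over selected $u$. Averaging over the selection and using the Claim,
$$\PP(\mathcal G\text{ holds and }T\text{ is independent})\le\prod_u(1-\pi P_u)\le\exp(-\Omega(ds\mu^k))\le s^{-3t},$$
since $\pi r^{a+1}=2ds$ and $ds\mu^k\ge C_1^{k-1}t\log s$. A union bound over the at most $s^{2t}$ admissible sets completes the proof.
\end{proof}

\noindent{\bf Proof of the lower bound in Theorem~\ref{thm:main} for $e\le q^{\kappa_k}$.}
One clique needs at least $q/(k-1)$ colors, so we may assume that $e/(q\log q)$ exceeds a large constant. If $\kappa_k=2-1/k$, put $b=k-1$. Otherwise take $a,b$ attaining the maximum in the definition of $\kappa_k$. Then $a(b+1)\ge k$, because $ab/(a+b+1)$ increases with $b$.

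Choose a prime $m$ such that $d=m^b$ satisfies $2^{-k-b}e/q\le d\le2^{-k}e/q$. The bound on $e$ gives $m^k\le2^{-k}q$ in the first case and $m^{a+b+1}\le2^{-k}q^a$ in the second. A prime $r\in[q/(2m),q/m]$ therefore satisfies condition (i) or (ii) of Lemma~\ref{lem:product}, respectively. We have $q/2\le s\le q$, $4ds\le e$ and $d\ge C\log s$. So the lemma gives an $(e,q)$-family with chromatic number $\Omega(s(d/\log s)^{1/(k-1)})$, as required.\qed

\section{Upper bound using a random weight process}

Here we prove Theorem~\ref{thm:upper}. Since $\kappa_k\le k-1$, it implies the upper bound in the first case of Theorem~\ref{thm:main}.

We need to gain a power of $\log q$ even when each vertex lies in only a polylogarithmic number of blocks. To do so we treat each block as a single constraint. The process below adapts the weight process of Martinsson and Steiner for triangle-free graphs (see~\cite{M}). For later developments, including hypergraphs of fixed uniformity, see~\cite{D,YZ}. A \emph{triangle} in a linear family consists of three blocks that meet pairwise in three distinct vertices, its \emph{corners}. Put $c=3^{-k}/16$.

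\begin{lemma}\label{lem:process}
Let $F$ be large in terms of $k$. Suppose that a linear triangle-free family has blocks of size at most $F/8$, and that every vertex $u$ satisfies
\begin{equation}\label{eq:load}
\sum_{B\ni u}\binom{|B|-1}{k-1}\le cF^{k-1}\log F.
\end{equation}
Then some random independent set contains each vertex with probability at least $1/(2F)$.
\end{lemma}

\begin{proof}
Put $\tau=F^{-1/2}$. Each block $B$ carries a factor $Z_B$, initially $1$, and the current weight of a vertex $v$ is $w(v)=F^{-1}\prod_{B\ni v}Z_B$. We build a set $I$ by processing the vertices in a fixed order. When we reach $v$, call it \emph{safe} if $w(v)\le\tau$ and $Z_B\le2$ for all $B\ni v$. Let $p_v=w(v)$ if $v$ is safe and $p_v=0$ otherwise. Put $v$ in $I$ with probability $p_v$, and let $\xi_v$ be the indicator of this event. For each $B\ni v$ that has exactly $k-2$ earlier vertices in $I$, multiply $Z_B$ by $(1-\xi_v)/(1-p_v)$.

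This multiplier has conditional mean $1$, and always $Z_B\in\{0\}\cup[1,3]$. Once $B$ has $k-1$ vertices in $I$ we have $Z_B=0$. Hence $I$ is independent.

Given a block $B$ and $x\in B$, let $y_x$ be the value of
\begin{equation}\label{eq:y}
F^{-1}\prod_{B'\ni x,\ B'\ne B}Z_{B'}
\end{equation}
when $x$ is reached. Note that $p_x\le3y_x$.

\medskip\noindent{\bf Claim.} For disjoint $J,K\subset B$ we have $\E\big[\prod_{x\in J}\xi_x\prod_{x\in K}y_x\big]\le3^{|J|}F^{-|J|-|K|}$.

\medskip\noindent{\bf Proof of Claim.}
For $x\in J\cup K$, let $m_x$ be the current value of (\ref{eq:y}) until $x$ is processed. From then on let $m_x=\xi_x/3$ if $x\in J$ and $m_x=y_x$ if $x\in K$. It suffices to show that $\prod m_x$ is a supermartingale. By linearity each $Z_{B'}$ occurs in this product at most once. As the family is also triangle-free, a vertex $z\notin B$ lies in at most one block that meets $B$. So processing $z$ multiplies the product by a variable of conditional mean $1$. Processing $z\in B$ can change only $m_z$, and does not increase it in conditional expectation, because $p_z\le3y_z$. This proves the Claim.

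\medskip
Fix a vertex $u$ and let $W$ be its weight when it is reached. Each earlier vertex lies in at most one block through $u$, so $\E W=1/F$. Let $\PP^*$ be the probability measure with density $FW$. Then $\PP(u\in I)=\PP^*(u\text{ is safe})/F$. If $B\ni u$, then $W\le3y_u$, so the Claim gives
\begin{equation}\label{eq:tilt}
\E^*\Big[\prod_{x\in J}\xi_x\prod_{x\in K}y_x\Big]\le3^{|J|+1}F^{-|J|-|K|}\qquad\text{for disjoint }J,K\subset B\setminus\{u\}.
\end{equation}

Under $\PP^*$, no $Z_B$ with $B\ni u$ vanishes before $u$ is reached. Therefore
$$0\le\log(FW)\le\sum_{B\ni u}\sum_{(J,v)}2p_v\prod_{x\in J}\xi_x,$$
where $J\cup\{v\}$ runs over the $(k-1)$-subsets of $B\setminus\{u\}$ and $v$ is the last vertex of the subset. By (\ref{eq:load}) and (\ref{eq:tilt}), $\E^*\log(FW)\le2\cdot3^kc\log F=\frac18\log F$. Markov's inequality gives $\PP^*(W>\tau)\le1/4$.

Next suppose that $B\ni u$ has $Z_B>2$ when $u$ is reached. Each vertex $v$ that increased $Z_B$ decreased $1/Z_B$ by $p_v/Z_B=y_v\le\tau$, and these decreases add up to more than $1/2$. Put $j=\lfloor1/(4\tau)\rfloor$. It follows that the sum of $y_{v_1}\cdots y_{v_j}$ over all ordered $j$-tuples of distinct vertices of $B\setminus\{u\}$ is at least $4^{-j}$. The number of these tuples is at most $(k-1)!\binom{|B|-1}{k-1}(F/8)^{j-k+1}$. By (\ref{eq:tilt}) and Markov's inequality, this event has $\PP^*$-probability $O(2^{-j}\binom{|B|-1}{k-1}F^{1-k})$. The sum over $B\ni u$ is $O(2^{-j}\log F)$, which is at most $1/4$. Hence $\PP^*(u\text{ is safe})\ge1/2$.
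\end{proof}

We pass to general families by random sampling, in the manner of Duke, Lefmann and R\"odl~\cite{DLR}.

\begin{lemma}\label{lem:sample}
Suppose that an $(e,q)$-family has all degrees at most $d$, where $d\ge1$ and $R=q^{k-1}/d$ is large in terms of $k$. Then some random independent set contains each vertex with probability $\Omega(1/N)$, where $N=q+q(d/\log R)^{1/(k-1)}$.
\end{lemma}

\begin{proof}
Put $\eta=c/4$ and
$$F=R^{\frac1{4k(k-1)}},\qquad\mu=\eta\min\Big\{1,\Big(\frac{\log F}d\Big)^{\frac1{k-1}}\Big\},\qquad\theta=F\mu,\qquad\rho=\frac\theta q\le1.$$
Then $d\theta^{k-1}\le\eta F^{k-1}\log F\le F^k$. Also $q\mu\ge\eta F^{4k}$, so $\rho/\theta^2=1/(q\theta)\le F^{-4k}$.

Let $S$ contain each vertex independently with probability $\rho$. Call $B\cap S$ a \emph{trace} if it has at least $k$ vertices. We delete $u\in S$ if one of the following four events occurs. All probabilities are conditional on $u\in S$.

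\begin{enumerate}
\item The traces violate (\ref{eq:load}) at $u$. The sum in question has mean at most $d\theta^{k-1}$, so this has probability at most $1/4$.
\item A trace through $u$ has more than $F/8$ vertices. With $j=\lfloor F/8\rfloor$, this has probability at most $d(3\theta/j)^j\le d(25\mu)^j=O(2^{-j}\log F)$.
\item Two traces through $u$ share exactly $i$ vertices for some $2\le i\le k-1$. There are at most $d^2$ pairs of blocks and $O(1)$ choices for the shared set, and each trace needs $k-i$ vertices of its own. The probability for each $i$ is
$$O(d^2\rho^{i-1}\theta^{2(k-i)})=O\big((d\theta^{k-1})^2(\rho/\theta^2)^{i-1}\big)=O(F^{-2k}).$$
\item Three traces, any two of which share exactly one vertex, form a triangle with corner $u$. Choose a block through $u$ and $k-1$ further sampled vertices in it, one of which is a corner $v$. Choose the other two blocks, through $u$ and $v$, in at most $d^2$ ways, and the third corner in at most $k-1$ ways. Each of these two blocks needs $k-2$ more sampled vertices. The probability is
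$$O(d\theta^{k-1}\cdot d^2\rho\,\theta^{2(k-2)})=O\big((d\theta^{k-1})^3\rho/\theta^2\big)=O(F^{-k}).$$
\end{enumerate}

Thus each vertex is sampled and not deleted with probability at least $\rho/2$. The traces, restricted to these vertices, satisfy the hypotheses of Lemma~\ref{lem:process}. The resulting random set is independent in the original family, and contains each vertex with probability at least $\rho/(4F)=\mu/(4q)=\Omega(1/N)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:upper}.}
By monotonicity we may assume $e\ge q$. We allow the bound $q$ on the block sizes to be real. Write $\Lambda(q)=\log(2q^k/e)$ and $N(q)=q+q(e/(q\Lambda(q)))^{1/(k-1)}$, and let $C$ be a large constant. We first show that if $q^k\ge Ce$, then in any $(e,q)$-family we can remove $O(N(q))$ independent sets so that at most $q/2$ vertices remain in each block.

Put $d=4ke/q$. Every block $B$ satisfies $\sum_{v\in B}(\deg v-1)\le(k-1)e$, so it has at most $q/4$ vertices of degree above $d$. Restrict the family to the vertices of degree at most $d$, and draw independent samples of the random set given by Lemma~\ref{lem:sample}. While a restricted block has more than $q/4$ uncovered vertices, the next sample covers $\Omega(q/N(q))$ of them in expectation. It never covers more than $k-1$, so it covers at least one with probability $\Omega(q/N(q))$. By comparison with a binomial variable, after $O(N(q))$ samples the block has more than $q/4$ uncovered vertices with probability at most $\exp(-q)$. Here $q$ is large, since $q^{k-1}\ge C$. So $e\exp(-q)<1$, and some outcome works for all blocks.

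Apply this step with $q_i=q/2^i$ for as long as $q_i^k\ge Ce$. For these $i$ we have $\Lambda(q_i)\ge1$, and hence $\Lambda(q)\le(1+ik)\Lambda(q_i)$. Thus $N(q_i)\le(1+ik)2^{-i/2}N(q)$, and we use $O(N(q))$ colors in total. What remains is a $k$-graph with $O(e^2)$ edges, which needs $O(e^{2/k})$ colors. Finally, with $p=e/q^k\le1$,
$$e^{2/k}=q^2p^{2/k}=O\Big(q^2\Big(\frac p{\log(2/p)}\Big)^{\frac1{k-1}}\Big)=O(N(q)),$$
because $2/k>1/(k-1)$.\qed

\section{Lower bounds for larger $e$}

We begin with two observations that go back to~\cite{MV}. First, taking $\mathcal P_p$ with $p^k+p\le e$ and $p=\Theta(e^{1/k})$ gives
\begin{equation}\label{eq:complete}
f(e,q,k)=\Omega(e^{2/k})\qquad\text{for }e\le q^k.
\end{equation}
Second, if $q$ is large, then random restriction gives
\begin{equation}\label{eq:restrict}
f(e,q,k)=\Omega\Big(\frac q{q'}f(e,q',k)\Big)\qquad\text{for }q\le q'\le e\le q^{3k}.
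\end{equation}
Indeed, split the vertices of an $(e,q')$-family at random into $h=\lceil10q'/q\rceil$ classes. The probability that some block has more than $q$ vertices in one class is at most $eh(3/10)^q<1$. Hence $f(e,q',k)\le hf(e,q,k)$.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:main} for $e\ge q^k$.}
The upper bound is (\ref{eq:trivial}). For bounded $q$, complete $k$-graphs give the lower bound, so let $q$ be large. If $e\le q^{3k}$, use (\ref{eq:complete}) and (\ref{eq:restrict}) with $q'=\lceil e^{1/k}\rceil$.

If $e>q^{3k}$, choose primes $p\in[q/2,q]$ and $M\ge p$ with $3p^kM^k\le e$ and $M=\Theta(e^{1/k}/q)$. Take the vertex set $\F_p^2\times\F_M$. For each block $B$ of $\mathcal P_p$, fix an injection $\iota:B\to\F_M$ and add the blocks $\{(v,g(\iota(v))):v\in B\}$ for all polynomials $g$ of degree less than $k$ over $\F_M$. Add also all $k$-subsets of each set $\{v\}\times\F_M$. The result is an $(e,q)$-family. An independent set has at most $k-1$ vertices over each $v$, and by interpolation its projection is independent in $\mathcal P_p$. So the chromatic number is at least $p^2M/(k-1)^3=\Omega(e^{1/k}q)$.\qed

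\medskip\noindent{\bf Proof of Proposition~\ref{prop:middle}.}
We may assume $q$ is large. The first term is (\ref{eq:complete}). The second follows from Theorem~\ref{thm:main} and (\ref{eq:restrict}) with $q'=\lceil e^{1/\kappa_k}\rceil$. For the third we use an alteration argument. Choose $C_1$ large, then $C_2$ large in terms of $C_1$, and put
$$Q=C_1(eq^{k-1})^{1/k},\qquad n=\lfloor qQ/10\rfloor,\qquad t=\lceil C_2q(\log q)^{1/(k-1)}\rceil.$$
Then $t\le Q\le qt$ and $e/Q\ge q^{\Omega(1)}$. Let $A_1,\dots,A_e$ be independent random subsets of $[n]$, each containing each vertex independently with probability $1/Q$. Obtain $B_i$ from $A_i$ by deleting the vertices of every $k$-subset of $A_i$ that lies in an earlier $B_j$. Any two of the $B_i$ share at most $k-1$ vertices. With probability at least $1/2$, all the $A_i$ have size at most $q$ and each vertex lies in at most $2e/Q$ of them.

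Fix a $t$-set $T$. Condition on $A_1,\dots,A_{i-1}$, and suppose that they obey these bounds and that $T$ is still independent. With probability $\Omega((t/Q)^k)$ we have $|A_i\cap T|=k$; condition on this too. For $1\le j<k$, the earlier blocks contain $O(t(e/Q)q^{k-j})$ sets of size $k$ with exactly $j$ vertices in $T$. Each lies in $A_i$ with probability $O(t^{-j}Q^{j-k})$. So the probability that a vertex of $A_i\cap T$ is deleted is
$$O\bigg(\frac{eq^{k-1}}{Q^k}\sum_{j=1}^{k-1}\Big(\frac Q{qt}\Big)^{j-1}\bigg)=O(C_1^{-k})\le\frac12.$$
The probability that the bounds hold throughout and $T$ stays independent is therefore at most $\exp(-\Omega(e(t/Q)^k))\le n^{-2t}$, by the choice of $C_2$. Hence some $(e,q)$-family has chromatic number at least $n/t$.\qed

\section{Linear systems}

In this section we prove Theorem~\ref{thm:linear}. The upper bound uses the vertex partition from~\cite{MV}, where a possible logarithmic gain is mentioned, and the following theorem of Cooper and Mubayi.

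\begin{theorem}[\cite{CM}]\label{thm:CM}
Fix $k\ge3$. Suppose that a $k$-graph has maximum degree $\Delta$, and that for $2\le j<k$ every $j$-set lies in at most $\Delta^{(k-j)/(k-1)}/g$ edges, where $g>1$. Then its chromatic number is $O((\Delta/\log g)^{1/(k-1)})$.
\end{theorem}

For the lower bound we take a random subset of an affine plane, an approach suggested in~\cite{MV}. Subsets with no three collinear points in such a random set have been studied with containers by Roche-Newton and Warren~\cite{RW} and by Chen, Liu, Nie and Zeng~\cite{CLNZ}. We need every $k$ and the exact logarithmic factor, and for this we use a weighted form of the Kleitman--Winston algorithm~\cite{KW}. For a prime $Q$ put
$$\sigma=(Q^{k-2}\log Q)^{1/(k-1)}.$$

\begin{lemma}\label{lem:containers}
For each large prime $Q$ there are $Q^{O(\sigma)}$ subsets of $\F_Q^2$, called containers, each of size $O(Q\log Q)$, such that every set $T$ with at most $k-1$ points on each nonvertical line lies in a container.
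\end{lemma}

\begin{proof}
Fix orderings of the points and the lines. For $0\le j<k$ put $\lambda_j=\lceil Q(\sigma/Q)^j\rceil$ and $K_j=(9k)^j$, so that $\log Q\le\lambda_j\le Q$. Given $T$, we construct point sets $U_0\supset\dots\supset U_{k-1}$ and line sets $R_0\supset\dots\supset R_{k-1}$ with these properties:
\begin{itemize}
\item $|R_j|\le K_j\lambda_jQ$;
\item each point of $U_j$ is on at least $\lambda_j$ lines of $R_j$;
\item each line of $R_j$ contains at least $j$ points of $T\setminus U_j$.
\end{itemize}
Start with $U_0=\F_Q^2$ and the set $R_0$ of all nonvertical lines.

At stage $j\ge1$, write $\lambda=\lambda_{j-1}$, $M=2K_{j-1}Q$, $\beta=\lambda/M$ and $h=k\lambda_j$. Let each $x\in U_{j-1}$ \emph{own} the first $\lambda$ lines of $R_{j-1}$ through it. Let $\Gamma(x)$ be the set of other points that own one of these lines. Suppose $\omega$ is a nonnegative weighting of $U_{j-1}$ with total $\Phi>0$ and with all weights at most $\Phi/M$. Applying Cauchy--Schwarz to the total weights of the owners of the lines, we get
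$$\sum_x\omega(x)\,\omega(\Gamma(x))\ge\frac{(\lambda\Phi)^2}{|R_{j-1}|}-\lambda\sum_x\omega(x)^2\ge\beta\Phi^2.$$
So some $x$ of positive weight has $\omega(\Gamma(x))\ge\beta\Phi$.

Begin with $A=U_{j-1}$ and $S_j=X_j=\emptyset$. At each moment, give $x\in A$ the weight $\omega(x)=Q^{-2|\Gamma(x)\cap S_j|/h}$, give all other points weight zero, and let $\Phi$ be the total weight. While $\Phi\ge Q^{-2}$, do the following. If some point has weight above $\Phi/M$, move the first such point from $A$ to $X_j$. Otherwise remove from $A$ the first $x\in A$ with $\omega(\Gamma(x))\ge\beta\Phi$, and add it to $S_j$ if $x\in T$.

Initially $\Phi\le Q^2$, and $\Phi$ never increases. An addition to $X_j$ multiplies it by at most $1-1/M$. An addition to $S_j$ multiplies it by at most $1-\beta(\log Q)/h$, because $Q^{-2/h}\le1-(\log Q)/h$. Hence at the end
$$|X_j|\le4M\log Q+1,\qquad|S_j|\le4h/\beta+1\le K_jQ\lambda_j/\lambda=O(\sigma).$$
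Let $U_j$ be the final set $A$, and let $R_j$ be the set of lines owned by points of $S_j$. The first and third properties follow at once. Each $x\in U_j$ has weight below $Q^{-2}$, so $|\Gamma(x)\cap S_j|>k\lambda_j$. A line of $R_j$ contains fewer than $k$ points of $S_j\subset T$, and this gives the second property.

The last two properties for $j=k-1$ show that $T\cap U_{k-1}=\emptyset$. So $T$ lies in $\bigcup_j(S_j\cup X_j)$, a set of size $O(Q\log Q)$. The whole run can be recovered from $S_1,\dots,S_{k-1}$, for which there are $Q^{O(\sigma)}$ possibilities.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:linear}.}
We start with the upper bound. Split the vertices into those in at most $\sqrt e$ cliques and the rest. The second part has at most $q\sqrt e$ vertices. By linearity, every $j$-set with $j\ge2$ lies in at most $q^{k-j}$ edges. Hence both parts induce $k$-graphs of maximum degree at most $\Delta=\lceil\sqrt e\,\rceil q^{k-1}$. Add to each a separate component consisting of $\Delta$ edges that meet only in one common vertex, so that the maximum degree is exactly $\Delta$. Theorem~\ref{thm:CM} with $g=e^{1/(2k-2)}$ now gives the bound.

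For the lower bound we may assume $e$ is large. Choose a prime $Q\in[\sqrt e/2,\sqrt e]$. The hypothesis gives $q\le\sigma Q^{-\delta}$ for some $\delta=\delta(k,\varepsilon)>0$. It suffices to find a linear $(Q^2,q)$-family on $\Omega(qQ)$ vertices with no independent set of size $t=\lceil C\sigma\rceil$, where $C$ is a large constant.

Suppose first that $q\ge2\log Q$. Let $W$ contain each point of $\F_Q^2$ independently with probability $q/(10Q)$. The blocks are the intersections of $W$ with the nonvertical lines. With probability $1-o(1)$ we have $|W|\ge qQ/20$ and all blocks have size at most $q$, since $Q^2(3/10)^q=o(1)$. A given container from Lemma~\ref{lem:containers} has at least $t$ points of $W$ with probability at most $(O(q\log Q)/t)^t\le Q^{-\delta t/2}$. For large $C$, the union bound over containers finishes this case.

Now suppose that $q<2\log Q$. Here we place random copies of a small system on the lines of a plane, as in~\cite{PR}. Choose primes $r\in[\sqrt{qQ}/2,\sqrt{qQ}]$ and $M\in[r/(4q),r/(2q)]$. Then $M\ge q$ and $rM=\Theta(Q)$. Restrict the nonvertical lines of $\F_M^2$ to $q$ vertical lines. This gives a linear family of $M^2$ blocks of size $q$ on $qM$ vertices. Embed it in each line of $\F_r^2$ by an independent uniformly random injection. The result is a linear family on $r^2=\Theta(qQ)$ vertices with $(r^2+r)M^2\le Q^2$ blocks.

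Fix a $t$-set $T$ and put $L=\lfloor t/(2r)\rfloor$. Since $\sigma\ge\sqrt{Q\log Q}\ge r/2$, we may assume $L$ exceeds any given constant. Also $L=o(M)$. The number of points of $T$ on a random line has mean $t/r$ and variance at most $t/r$, so at least half the lines contain $L$ or more of them. Fix $L$ points of $T$ on such a line, and let $Z$ count their $k$-subsets that lie in a block. Then
$$\nu:=\E Z=\Theta\big(M^2(L/M)^k\big)=\Theta\big(C^{k-1}t(\log Q)/r^2\big)=o(1).$$
Counting pairs of edges of the small system that share no vertex, one vertex, or $j\ge2$ vertices, we obtain
$$\E Z^2=O\Big(\nu\Big(\nu+M(L/M)^{k-1}+\sum_{j=2}^k(L/M)^{k-j}\Big)\Big)=O(\nu),$$
since $M(L/M)^{k-1}=O(\nu/L)$. Thus $\PP(Z>0)=\Omega(\nu)$. The embeddings are independent, so $T$ is an independent set with probability at most $\exp(-\Omega(r^2\nu))\le r^{-3t}$ when $C$ is large. There are at most $r^{2t}$ choices for $T$, and the theorem follows.\qed

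\end{document}
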